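\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Key}{\mathrm{Key}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\begin{document}
\title{Provably secure quantum bit commitment based on a public knowledge base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
He and Wang argued heuristically, through quantum seals, that quantum bit commitment (QBC) can be secure when the cheater cannot load a large knowledge base into his quantum computer. A QBC protocol is given here for which such a statement is proved, without seals. It uses $n$ unentangled qubits and no quantum memory, tolerates $1\%$ noise, and is unconditionally binding. It is concealing against an unlimited quantum computer guided by an all-knowing classical adviser. For a base of min-entropy $\kappa$, the adviser may send $\kappa-O(n)$ bits, where $n$ is polylogarithmic in the size of the base. For a uniform base this is optimal up to the $O(n)$ term. When the base is a random oracle, the cheater may also query it in superposition exponentially many times, and may make one final superposition query to the adviser. The best previous result against such an adviser allowed one superposition query in total.
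\end{abstract}

\maketitle

\section{INTRODUCTION}

In bit commitment, Alice fixes a bit $b$ during a commit phase and discloses it to Bob during a later unveil phase. The protocol should be binding, so that Alice cannot change her mind in between, and concealing, so that Bob cannot learn $b$ early. The Mayers-Lo-Chau (MLC) theorem \cite{MLC} shows that quantum bit commitment (QBC) cannot have both properties unconditionally. Secure protocols therefore rely on something else, such as relativity \cite{Kent}, limited quantum storage \cite{storage} or computational hardness \cite{Naor,MY}. He and Wang \cite{HW} proposed to rely on quantum seals \cite{seal}, which encode data so that anyone can read it but reading is detectable. They argued that a sufficiently strong bit seal yields QBC. Since unconditionally secure bit seals are ruled out \cite{nogo}, they used a seal that is read with the help of human knowledge. A cheater would seem to need nearly all of this knowledge inside his quantum computer, and on this ground the protocol was called practically secure. No security bound was given, and the honest parties must store quantum states.

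Rigorous results in this spirit appeared much later. Lombardi, Ma and Wright \cite{LMW} built a QBC from a random table that withstands one superposition query to an arbitrary function of the table. Mantri \cite{Mantri} obtained a pair of states, of the kind that yields QBC, that withstands polynomially many adaptive classical queries followed by one such superposition query. To our knowledge this is the strongest result of its type. In both works the states are entangled, and preparing one takes a superposition query to the table. The cheater thus cannot run the honest algorithm coherently more than once in sequence. Some limit on the arbitrary function is unavoidable, because every $n$-qubit unitary can be implemented with polynomially many \cite{OpenAI}, and even $O(n)$ \cite{Berry}, superposition queries to a suitable function.

Here we give a prepare-and-measure protocol that goes beyond these results in three ways. First, the cheater may query the table in superposition exponentially many times, at any stage, in addition to the classical queries and the final superposition query (Result 4). Second, when he has no such direct access to the table, he must load essentially all of its min-entropy into his quantum computer, whatever its distribution (Result 5). This proves a sharp form of the statement envisaged in Ref.~\cite{HW}. The bounds of Refs.~\cite{LMW,Mantri} reach at most about the square root of the table size. Third, the honest parties read the table classically and need neither entanglement nor quantum memory.

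Several ingredients are borrowed. The binding mechanism is Naor's mask \cite{Naor}, in the Pauli form of Ref.~\cite{MY}. Concealment exploits the locking of classical information in quantum states, which was applied to string commitment in Ref.~\cite{locking}. Extracting keys from a long public string comes from bounded-storage cryptography \cite{BSM}, and combining an extractor with pairwise independence is a standard way to build samplers \cite{samplers}. We also use the weight decomposition of Ref.~\cite{LMW} and the one-way-to-hiding method \cite{AHU}. The main new step shows that a whole adaptive conversation with the adviser, together with the final query, acts like a short leak about the table that does not depend on Alice's key.

\section{Commitment, seals and the resources of a cheater}

A knowledge base is a public random string $W=(W_1,\dots,W_B)$ made of $B$ independent blocks. The case $B=1$ covers an arbitrary distribution. We place no restriction on a dishonest Alice, and describe a dishonest Bob as follows. All systems are finite dimensional, and logarithms are to base 2.

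\bigskip
\textit{An $(S,\ell,T)$-cheater:}

Bob consists of a machine and an adviser. The machine has unlimited quantum memory and can perform any quantum operation, but is built without knowing $W$. The adviser is classical, knows all of $W$, and can evaluate any function, computable or not. The machine has three resources.

(a) In each of $S$ rounds it sends the adviser a classical message of any length, and receives one bit that depends on $W$ and on all messages so far.

(b) After these rounds it may query the adviser once in superposition. This applies $\ket z\mapsto(-1)^{f(z)}\ket z$ to $\ell$ qubits, where $f$ depends arbitrarily on $W$ and on the conversation.

(c) At any times it may make a total of $T$ table queries. A table query is any unitary $\sum_j\ket j\bra j\otimes U_j(W_j)$, for instance one that looks up an entire block in superposition.

\bigskip
\textit{Security:}

A protocol is $\beta$-binding if $p_0+p_1\leq1+\beta$ for every strategy of Alice. Here $p_b$ is the probability that Bob accepts $b$ when she is told, after the commit phase, to unveil $b$. It is $\Delta$-concealing if the probability that the cheater outputs $1$ before the unveil phase, averaged over $W$, differs by at most $\Delta$ between $b=0$ and $b=1$.

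\bigskip
By averaging, we may take the adviser to be deterministic. Queries with several output bits, and parallel queries, are instances of (b), with $\ell$ the total number of qubits involved.

Let us first see why a seal cannot be the route to security against such a cheater. Consider a bit seal that always passes the owner's check when untouched, and that can be read with $T_0$ table queries and error rate $e$. Fix $W$, the sealed bit $b$ and the owner's classical data. Let $\ket\Psi$ be the purified state, including the reader's ancillas. Reading amounts to a unitary $U$ followed by a measurement of one qubit. As in the known attacks \cite{nogo}, the cheater applies $U$, measures, and applies $U^\dagger$. On the correct outcome this applies a projector $R_b$. The owner's accepting operator fixes $\ket\Psi$, so it is at least $\ket\Psi\bra\Psi$. The cheater therefore reads $b$ and passes with probability at least $\bra\Psi R_b\ket\Psi^2$. Averaging gives the following.

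\textit{Result 1. A seal that can be read with $T_0$ table queries and error rate $e$ is read correctly and without detection, with probability at least $(1-e)^2$, by a $(0,0,2T_0)$-cheater.}

Next we find the most that any commitment could achieve. Let $W$ have $N$ bits and be the only shared resource. Suppose that a protocol never rejects an honest Alice and is $\beta$-binding for every $W$. If $S+\ell\geq N$, the machine can learn $W$ at the start, obtaining $S$ bits directly and $\ell$ bits by the Bernstein-Vazirani query \cite{BV}. It then runs Bob's honest program coherently. Let $F$ be the root fidelity of its two states at the end of the commit phase. The MLC attack commits to $0$ coherently and achieves $p_0=1$ and $p_1\geq F^2$, so $F\leq\sqrt\beta$. The trace distance of the two states is at least $1-F$, and the machine knows the optimal measurement. This standard argument gives the limit that we will nearly reach.

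\textit{Result 2. Every such protocol has $\Delta\geq1-\sqrt\beta$ against some $(S,\ell,0)$-cheater whenever $S+\ell\geq N$.}

\section{Provably secure quantum bit commitment protocol}

Let $\ket\phi$ be the qubit state with Bloch vector $(1,1,1)/\sqrt3$. For $y=(y',y'')\in\{0,1\}^2$ put $\sigma_y=X^{y'}Z^{y''}$ and $\phi_y=\sigma_y\ket\phi\bra\phi\sigma_y^\dagger$. These four states form a regular tetrahedron. We identify $(\{0,1\}^2)^n$ with the field $\F$ of $4^n$ elements, so that addition is bitwise. For a label $h\in\F$, define
\[
\sigma_h=\sigma_{h_1}\otimes\cdots\otimes\sigma_{h_n},\qquad\ket{\psi_h}=\sigma_h\ket\phi^{\otimes n}.
\]
Up to a phase, $\ket{\psi_{h+r}}=\sigma_r\ket{\psi_h}$. We write $D=2^n$.

The parties agree on constants $0<q_0<q'<q<1/2$ and on a set $\mathcal X\subset\F$ of $K$ elements. They also agree on a function $\Key(w,u)\in\F^2$ of a block $w$ and a $d$-bit seed $u$, which is specified later. For $g=(g_0,g_1)\in\F^2$ we write $g(x)=g_0+g_1x$.

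\bigskip
\textit{The Protocol}
\bigskip

The commit phase:

(1) After $W$ has been fixed, Bob sends Alice a uniformly random $r\in\F$.

(2) Alice picks $j\in\{1,\dots,B\}$, $u\in\{0,1\}^d$ and $x\in\mathcal X$ uniformly. She computes $g=\Key(W_j,u)$ and $h=g(x)$. To commit to $b$, she sends the $n$ qubits $\ket{\psi_{h+br}}$.

(3) Bob measures each qubit with the four-outcome measurement $\{\frac12(I-\phi_y)\}$, and records the outcomes $y_1,\dots,y_n$.

\bigskip
The unveil phase:

(4) Alice announces $b$ and $s=(j,u,x)$.

(5) Bob computes $h$ from $s$. He calls position $i$ a conflict if $y_i=(h+br)_i$, and accepts if there are at most $q'n/2$ conflicts.

\bigskip
The idea is as follows. Alice has only $J=B2^dK$ openings for each bit, so a random shift separates her two sets of states if $J$ is well below $2^{n/2}$. On the other hand, a measurement yields at most $\log(4/3)\approx0.415$ bits per qubit about a random label. This is too little to tell the adviser which state was sent if $K$ is well above $(4/3)^n$. Since $0.415<1/2$, both conditions can hold.

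Without noise there is never a conflict. If the qubits suffer independent noise and each keeps fidelity at least $1-q_0$, conflicts are independent and have probability at most $q_0/2$. By the Chernoff bound, an honest Alice is then rejected with probability at most
\begin{equation}
\exp\Big[-\frac{(q'-q_0)^2n}{2(q'+q_0)}\Big].\label{honest}
\end{equation}

\bigskip
\textit{Security against Alice}
\bigskip

Fix any $W$. Let $A_h$ be the operator on the $n$ qubits that describes Bob's acceptance of the label $h$. It is diagonal in the product basis in which each qubit is either $\phi_{h_i}$ or orthogonal to it. On a basis vector with $k$ orthogonal positions, the number of conflicts is binomial with parameters $k$ and $1/2$. Let $\Pi_h$ project onto the basis vectors with $k\leq qn$. The Chernoff bound gives
\[
A_h\leq\Pi_h+\nu I,\qquad\nu=\exp\Big[-\frac{(q-q')^2n}{4q}\Big].
\]
The rank $v$ of $\Pi_h$ is at most $2^{nH(q)}$, where $H$ is the binary entropy. Since $\Pi_h=\sigma_h\Pi_0\sigma_h^\dagger$, the Pauli twirl gives $\E_r\Pi_{h+r}=(v/D)I$.

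For a given $r$, Alice prepares a joint state of the $n$ qubits and a system that she keeps. To unveil $b$ she measures her system and announces the outcome $s$. By enlarging her system, we may describe these two measurements by projectors $\{M^b_s\}$. They commute with Bob's measurement. Hence $p_b\leq\langle Q_b\rangle+\nu$, where
\[
Q_b=\sum_sM^b_s\otimes\Pi_{h(s)+br}
\]
is a projector. Any two projectors satisfy $\|Q_0+Q_1\|\leq1+\|Q_0Q_1\|$. For unit vectors $\alpha$ and $\alpha'$,
\[
|\bra\alpha Q_0Q_1\ket{\alpha'}|\leq\sum_{s,s'}\|M^0_s\alpha\|\,\|M^1_{s'}\alpha'\|\,\|\Pi_{h(s)}\Pi_{h(s')+r}\|.
\]
The Cauchy-Schwarz inequality and $\|\Pi\Pi'\|^2\leq\tr\Pi\Pi'$ then give
\[
\E_r\|Q_0Q_1\|^2\leq\sum_{s,s'}\E_r\tr\Pi_{h(s)}\Pi_{h(s')+r}=\frac{J^2v^2}{D}.
\]
So for every $W$, even one chosen by Alice, the protocol is $\beta$-binding with
\begin{equation}
\beta=J\,2^{-n[1/2-H(q)]}+2\nu.\label{beta}
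\end{equation}

\bigskip
\textit{Security against Bob without table queries}
\bigskip

We need one property of the key and one property of the states.

\bigskip
\textit{Resistance to leakage:}

A family of states $\rho_w$ is a $\Lambda$-bit leak if there is one operator $\Omega$ with $\tr\Omega\leq2^\Lambda$ and $\rho_w\leq\Omega$ for all $w$. The function $\Key$ resists $\Lambda$ bits with error $\varepsilon\leq1$ if, for every block $w=W_j$ and every such leak, the state
\[
\E_{w,u}\,\ket{\Key(w,u)}\bra{\Key(w,u)}\otimes\rho_w
\]
is within trace distance $\varepsilon$ of the product of a uniform key and $\E_w\rho_w$.

\bigskip
As for the states, the tetrahedron satisfies
\[
\E_y\phi_y=I/2,\qquad\E_y\,\phi_y\otimes\phi_y=(I+\mathrm{SWAP})/6,
\]
and the last operator has norm $1/3$. For any unit vector $\omega$ and uniform $h$, the variable $D|\langle\omega\ket{\psi_h}|^2$ therefore has mean $1$ and second moment at most $D^23^{-n}=(4/3)^n$. Put
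\[
Y_\omega(g)=\frac DK\sum_{x\in\mathcal X}|\langle\omega\ket{\psi_{g(x)}}|^2.
\]
For uniform $g$ the labels $g(x)$ are uniform and pairwise independent. Thus $Y_\omega$ has variance at most $(4/3)^n/K$, and
\begin{equation}
\E_g|Y_\omega(g)-1|\leq\eta\equiv\sqrt{(4/3)^n/K}.\label{eta}
\end{equation}

Now fix $j$ and all the other blocks, and write $w=W_j$. Suppose that $\Key$ resists $S+\ell$ bits with error $\varepsilon$. We consider an $(S,\ell,0)$-cheater whose machine starts with $\ket{\psi_{g(x)}}$, where $g=\Key(w,u)$. We will show that he can hardly tell this input from $I/D$. The proof has three steps.

\textit{(i) Decomposing the machine.} Let $\tau$ denote a transcript of the $S$ rounds. Letting the machine keep all discarded systems, we describe its action up to the query (b) by one Kraus operator $V_\tau$ for each $\tau$. These operators do not depend on $w$. Put $c_\tau=\tr(V_\tau^\dagger V_\tau)/D$. For each fixed sequence of $S$ answers, the operators $V_\tau^\dagger V_\tau$ sum to $I$ over the machine's messages. The same is true of the set $\mathcal T_w$ of transcripts in which the answers are those that the adviser gives for $w$. Consequently
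\begin{equation}
\sum_\tau c_\tau=2^S,\qquad\sum_{\tau\in\mathcal T_w}c_\tau=1.\label{count}
\end{equation}
Let $P_z$ project onto the value $z$ of the $\ell$ query qubits. The query is $O_{\tau,w}=\sum_z\pm P_z$. It is followed by a measurement, in which the event of interest has an operator $0\leq E_\tau\leq I$ independent of $w$.

Taking a singular value decomposition of each $P_zV_\tau$, we can write
\[
V_\tau=\sum_a\sqrt{Dc_{\tau a}}\,\ket{e_{\tau a}}\bra{\omega_{\tau a}}.
\]
Here the $\omega_{\tau a}$ are unit vectors and $\sum_ac_{\tau a}=c_\tau$. For each $\tau$ the $e_{\tau a}$ are orthonormal, and each lies in the range of a single $P_z$. We place different transcripts in orthogonal spaces, and put $E=\bigoplus_\tau E_\tau$.

\textit{(ii) Isolating the leak.} Define
\[
\ket{\xi_\tau}=\sum_a\sqrt{c_{\tau a}}\,\ket{e_{\tau a}},\qquad
\rho_w=\bigoplus_{\tau\in\mathcal T_w}O_{\tau,w}\ket{\xi_\tau}\bra{\xi_\tau}O_{\tau,w}.
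\]
By Eq.~(\ref{count}), $\rho_w$ has trace one. The vector $O_{\tau,w}\xi_\tau$ has squared norm $c_\tau$ and lies in the span of the vectors $P_z\xi_\tau$. Let $R_\tau$ project onto this span, whose dimension is at most $2^\ell$. Then $\rho_w\leq\bigoplus_\tau c_\tau R_\tau$, and the right side has trace at most $2^{S+\ell}$. So $\rho_w$ is an $(S+\ell)$-bit leak. It does not involve Alice's key.

The key enters only through the linear map
\[
\Gamma_g\ket{e_{\tau a}}=\ket{e_{\tau a}}\otimes\sqrt{\frac DK}\sum_{x\in\mathcal X}\langle\omega_{\tau a}\ket{\psi_{g(x)}}\,\ket x,
\]
which does not involve $w$. Since each $e_{\tau a}$ is an eigenvector of $O_{\tau,w}$,
\[
\Gamma_gO_{\tau,w}\ket{\xi_\tau}=\frac1{\sqrt K}\sum_xO_{\tau,w}V_\tau\ket{\psi_{g(x)}}\otimes\ket x.
\]
Thus, for every pair $(w,g)$, we have $\tr\Gamma_g\rho_w\Gamma_g^\dagger=1$, and the event has probability
\[
p(w,g)=\tr\big[(E\otimes I)\Gamma_g\rho_w\Gamma_g^\dagger\big].
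\]

\textit{(iii) Replacing the key.} We cannot yet apply resistance to leakage, because $\Gamma_g$ may have a large norm. The operator $\Gamma_g^\dagger\Gamma_g$ is diagonal in the basis $e_{\tau a}$, with entries $Y=Y_{\omega_{\tau a}}(g)$. Let $\tilde\Gamma_g$ be obtained by dividing each column of $\Gamma_g$ by $\max(1,\sqrt Y)$. It is a contraction. Define
\begin{align*}
\tilde p(w,g)&=\tr\big[\tilde\Gamma_g^\dagger(E\otimes I)\tilde\Gamma_g\,\rho_w\big],\\
m(w,g)&=\tr\big[(I-\tilde\Gamma_g^\dagger\tilde\Gamma_g)\rho_w\big].
\end{align*}
Because $(\sqrt Y-1)^2\leq Y-1$ for $Y\geq1$,
\[
(\Gamma_g-\tilde\Gamma_g)^\dagger(\Gamma_g-\tilde\Gamma_g)\leq\Gamma_g^\dagger\Gamma_g-\tilde\Gamma_g^\dagger\tilde\Gamma_g.
\]
Taking the trace against $\rho_w$ shows that $\Gamma_g\sqrt{\rho_w}$ and $\tilde\Gamma_g\sqrt{\rho_w}$ are at Hilbert-Schmidt distance at most $\sqrt m$. Both have norm at most one, so
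\begin{equation}
|p-\tilde p|\leq2\sqrt m.\label{cut}
\end{equation}

Both $\tilde p$ and $m$ are expectation values in $\rho_w$ of operators that lie between $0$ and $I$ and depend only on $g$. Their averages therefore change by at most $\varepsilon$ when the real key is replaced by an independent uniform one. Moreover,
\[
m(w,g)=\sum_{\tau\in\mathcal T_w}\sum_ac_{\tau a}\max\big(0,1-Y_{\omega_{\tau a}}(g)\big).
\]
By Eqs.~(\ref{eta}) and (\ref{count}), $\E m\leq\eta$ for the uniform key. Hence $\E m\leq\eta+\varepsilon$ for the real key. We apply Eq.~(\ref{cut}) and the concavity of the square root to both keys, and find that $\E p$ changes by at most
\begin{equation}
\varepsilon+2\sqrt\eta+2\sqrt{\eta+\varepsilon}\leq\delta\equiv5\sqrt{\eta+\varepsilon}.\label{delta}
\end{equation}
With a uniform key, the machine's input is $I/D$ and is independent of $w$. We have proved the following.

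\textit{Lemma. For an $(S,\ell,0)$-cheater, replacing the input $\ket{\psi_h}$ by $I/D$ changes the probability of any outcome event by at most $\delta$. This holds even if the machine knows $j$ and all blocks other than $W_j$.}

\bigskip
\textit{Security against Bob with table queries}
\bigskip

Alice's label $h$ does not depend on $r$. For each $b$, we can therefore describe the protocol by a machine that holds $\ket{\psi_h}$ from the start, leaves it untouched until $r$ has been chosen, and then applies $\sigma_r^b$ to it. Call this the real experiment. The blank experiment is the same with $I/D$ in place of $\ket{\psi_h}$.

We compare each experiment with a watched version. There, before every table query, the machine measures the projector $\Theta$ onto Alice's block address $j$. If it finds $j$, it abandons the attack, pads the conversation with dummy messages and outputs ``hit''. A watched machine never queries $W_j$, and it can simulate its queries if it is given the other blocks. The Lemma thus applies to it.

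The effect of watching is bounded as in Ref.~\cite{AHU}; we include the short argument. Fix $W$ and all other random choices, treating $I/D$ as a random basis state, and make the run unitary by keeping all records. Let $\Phi_t$ be the state just before the $t$th table query, and let $\Phi_{T+1}$ be the final state. Let $\Phi^\circ_t$ be the corresponding unnormalized states of the watched run when there has been no hit. The hit probability is $\pi=\sum_{t\leq T}\|\Theta\Phi^\circ_t\|^2$. The differences $\chi_t=\Phi_t-\Phi^\circ_t$ satisfy $\chi_1=0$ and, for some unitaries $U_t$,
\[
\chi_{t+1}=U_t(\chi_t+\Theta\Phi^\circ_t)=U_t\big[(I-\Theta)\chi_t+\Theta\Phi_t\big].
\]
The first form gives
\begin{equation}
\|\chi_{T+1}\|\leq\sum_{t\leq T}\|\Theta\Phi^\circ_t\|\leq\sqrt{T\pi}.\label{watch}
\end{equation}
The second gives $\|\chi_{t+1}\|^2=\|\chi_t\|^2-\|\Theta\chi_t\|^2+\|\Theta\Phi_t\|^2$. Summing over $t$ yields $\sum_{t\leq T}\|\Theta\chi_t\|^2\leq\sum_{t\leq T}\|\Theta\Phi_t\|^2$. Since $\Theta\Phi^\circ_t=\Theta\Phi_t-\Theta\chi_t$, it follows that
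\begin{equation}
\pi\leq4\sum_{t\leq T}\|\Theta\Phi_t\|^2.\label{hit}
\end{equation}

In the blank experiment $\Phi_t$ does not depend on $j$, so Eq.~(\ref{hit}) gives $\E\pi\leq4T/B$. By the Lemma, $\E\pi\leq4T/B+\delta$ in the real experiment. By Eq.~(\ref{watch}), watching changes the probability of output $1$ in the real experiment by at most $2\sqrt{T(4T/B+\delta)}$. Passing from the watched real experiment to the watched blank one changes it by at most $\delta$ more. The watched blank experiment does not depend on $b$, because $\sigma_r^b$ leaves $I/D$ unchanged. Adding the errors for $b=0$ and $b=1$ gives our main theorem.

\textit{Result 3. For every $W$, the protocol is $\beta$-binding with $\beta$ as in Eq.~(\ref{beta}). If $\Key$ resists $S+\ell$ bits with error $\varepsilon$, then against every $(S,\ell,T)$-cheater it is $\Delta$-concealing with}
\begin{equation}
\Delta=2\delta+\frac{8T}{\sqrt B}+4\sqrt{T\delta},\qquad\delta=5\sqrt{\eta+\varepsilon}.\label{main}
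\end{equation}

\bigskip
\textit{Two choices of knowledge base}
\bigskip

Choose $q$ so that
\[
\gamma\equiv\tfrac14\big[\tfrac12-\log\tfrac43-H(q)\big]>0.
\]
Since $\frac12-\log\frac43>0.084$ and $H(0.01)<0.081$, this is compatible with $q_0=1\%$. Take $K=\lceil2^{\gamma n}(4/3)^n\rceil$, and require $B,2^d\leq2^{\gamma n}$. Then $\eta\leq2^{-\gamma n/2}$, and the quantities in Eqs.~(\ref{honest}) and (\ref{beta}) are $2^{-\Omega(n)}$.

First let $W$ be a random oracle. Each block $w$ is a list of $2^d$ independent uniform words of $4n$ bits, and $\Key(w,u)$ is the word $w_u$. We check resistance to leakage by the random access code argument \cite{Nayak}. For a $\Lambda$-bit leak held in a system $L$, the mutual information $I(w\!:\!L)$ is at most the average relative entropy of $\rho_w$ with respect to $\Omega/\tr\Omega$. This is at most $\Lambda$. As the words are independent, $\sum_uI(w_u\!:\!L)\leq\Lambda$. Pinsker's inequality and convexity then give $\varepsilon\leq\sqrt{\Lambda/2^d}$. With $B=2^d=2^{\lfloor\gamma n\rfloor}$ and $\Lambda=2^{\gamma n/2}$ we get $\delta=O(2^{-\gamma n/8})$, and Eq.~(\ref{main}) yields the following.

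\textit{Result 4. With a random oracle, to which each honest party makes one classical query, the protocol is $2^{-\Omega(n)}$-binding. It is $O(2^{-\gamma n/32})$-concealing against all cheaters with $S+\ell\leq2^{\gamma n/2}$ and $T\leq2^{\gamma n/16}$.}

Together with Result 1, this exhibits a setting that has QBC but no secure seal readable by polynomially many table queries. That is a black-box form of the inequivalence suggested in Ref.~\cite{HW}, although ordinary random-oracle commitments would suffice for this purpose.

They would not suffice for the next consequence, which concerns one-way puzzles \cite{KT}. These are samplers of classical pairs, a puzzle and a solution, such that solving a sampled puzzle is hard. As in Ref.~\cite{Mantri}, the adviser breaks any of them by drawing a solution from its conditional distribution given the puzzle and $W$. Consider a polynomial-time black-box reduction that would turn such a solver into a cheating Bob. Suppose that it calls the solver on classical inputs, except for one last call in superposition, and that it runs the circuits of the commitment coherently whenever it likes. It is then an $(S,\ell,T)$-cheater with polynomial parameters. One more bit of advice fixes the sign of its advantage for each $W$. So by Result 4, Markov's inequality and the Borel-Cantelli lemma, its advantage is negligible for almost every oracle. Hence no such reduction derives one-way puzzles from QBC. The barrier of Ref.~\cite{Mantri} covers only reductions with a single superposition query in total.

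Second, let $B=1$, and let $W$ be any $N$-bit source with min-entropy $\kappa$, so that no value has probability above $2^{-\kappa}$. We use the following theorem of De, Portmann, Vidick and Renner \cite{DPVR}. For all $N$, $k$ and $\varepsilon$ there is a polynomial-time extractor with $N$ input bits, $k$ output bits and seed length $d=O(\log^2(N/\varepsilon)\log k)$. Its output is $\varepsilon$-close to uniform and independent of any quantum system $L$, provided that $H_{\min}(W|L)\geq k+O(\log(k/\varepsilon))$.

Take this extractor as $\Key$, with $k=4n$. Given a $\Lambda$-bit leak, a measurement $\{M_w\}$ guesses $W$ with probability at most $2^{-\kappa}\sum_w\tr M_w\Omega\leq2^{\Lambda-\kappa}$. Thus $H_{\min}(W|L)\geq\kappa-\Lambda$. For a security parameter $\lambda$, set $\varepsilon=2^{-2\lambda}$. The condition $d\leq\gamma n$ holds when $n$ is a sufficiently large constant multiple of $(\lambda+\log N)^2\log(\lambda+\log N)$. Equation (\ref{main}) with $T=0$ now gives the following.

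\textit{Result 5. For every $N$-bit knowledge base with min-entropy $\kappa$, the protocol with this $n$ is $O(2^{-\lambda})$-binding. It is $O(2^{-\lambda})$-concealing against every $(S,\ell,0)$-cheater with}
\[
S+\ell\leq\kappa-O(n).
\]
\textit{For a uniform base, Result 2 shows that no unconditionally binding protocol can improve this threshold by more than $O(n)$.}

\section{Feasibility}

Alice only prepares single qubits in four fixed states. Bob performs a fixed single-qubit measurement of the kind used in minimal qubit tomography \cite{tetra}, and can do so as each qubit arrives. Everything that is kept between the two phases is classical. The classical work takes time polynomial in $n$ for Result 4, and polynomial in $N$ and $\lambda$ for Result 5.

Result 5 also needs no oracle and no trusted setup. Since binding holds for every $W$, Alice may generate $N$ random bits herself and publish them before step (1). Suppose that Bob's quantum processor executes at most $G$ one- and two-qubit gates and measurements from a fixed finite set before the unveil phase. Let them be chosen adaptively by an unlimited classical computer that holds $W$. The instructions amount to $O(G\log(G+n))$ bits. So for large $N$ and $n=o(N)$, the protocol is concealing for all $G\leq cN/\log N$, where $c>0$ is a constant. This is so however large and long-lived Bob's quantum memory is. The honest parties use only $O(n)$ single-qubit operations.

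Some limitations remain. Concealment rests on a restriction on Bob, as the MLC theorem requires, and $S$ must count every route by which information about $W$ enters his machine. We have proved the sum form of binding, and make no claim of composability. Photon loss is not treated, and the constants have not been optimized. Finally, the superposition query to the adviser must follow the classical rounds. The protocol is broken by $O(n)$ such queries, which can implement the optimal measurement \cite{Berry}. Whether it withstands two of them, or one followed by further classical advice, is left open.

\end{document}
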